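\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exe}{Example}[section]
\newtheorem{obs}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The Critical Exponents of Coupled Directed Percolation\\ on Feed-Forward Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider unidirectionally coupled directed percolation, that is, directed percolation processes placed at the cells of a feed-forward network, where activity in one layer creates activity in the next.
In the mean-field equations, each layer takes a square root of the density that it receives.
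T\"auber, Howard and Hinrichsen predicted in 1998 that this rule holds above four space dimensions, and that in lower dimensions each layer has a new critical exponent.
We determine the behavior of every layer in dimension one and, for sufficiently spread-out lattices, in all dimensions above four.
In dimension one there are no new exponents: each layer multiplies the density by a logarithm.
In dimension five each layer raises the density to the power $2/3$.
The mean-field exponents hold from dimension six on.
The results cover both the stationary density and the decay in time at the critical point.

\vspace{1em}
\noindent\textit{2020 Mathematics subject classification:} 60K35; 82C27; 82C43
\end{abstract}

\section{Introduction}

In a feed-forward network, the cells are arranged in layers and each layer drives the following one.
Such networks amplify bifurcations.
In \cite{RS13}, the authors proved that steady states along a chain of cells can grow like $\lambda,\lambda^{1/2},\lambda^{1/4},\dots$ in the bifurcation parameter $\lambda$.
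In \cite{S17}, Soares described the branches on any layered feed-forward network.
His method is to solve for one cell when only the leading behavior of its inputs is known.
A linear input is balanced by a quadratic saturation, so the \emph{square-root-order} of the cell exceeds that of its largest input by one.
Induction on the layers then gives the whole branch.
We apply this method to a problem where each cell is an infinite random system.

Directed percolation is the basic model of a transition between extinction and survival.
In \cite{THH98,GHHT99}, the authors studied a hierarchy of such processes in which each species creates particles of the next one, motivated by the roughening transition of \cite{AEHM96}.
Its rate equations,
\begin{equation}\label{eq:mf}
\dot x_0=\lambda x_0-x_0^2,\qquad \dot x_j=\lambda x_j-x_j^2+\mu x_{j-1},
\end{equation}
form a feed-forward system, and the stationary density of the layer $j$ has exponent $\beta_j=2^{-j}$.
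The same exponents occur for decomposable critical branching processes \cite{FN76}.
The prediction of \cite{THH98,GHHT99} is that they are exact in space dimension $d>4$, and that for $d<4$ there is a sequence of new exponents $\beta_0>\beta_1>\cdots$.
It was supported by an expansion in $4-d$ and by simulations for $d\leq 3$. See also \cite{J01}.
However, the expansion contains infrared divergences and long simulations deviate from power laws.
Whether the new exponents are asymptotic or only transient was left open in \cite{GHHT99} and in the survey \cite{H00}.
The rigorous results that we know, recalled in Section~\ref{sec:dp}, concern a single layer.

We answer this question for $d=1$ and we compute the exponents for $d>4$.
Let $\rho_j$ be the density in the layer $j$ at time $n\leq\infty$, for a bond probability $p\geq p_c$, and let $\lambda=(p-p_c)+1/n$.
We prove that, up to constant factors,
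\[
\rho_j\asymp\begin{cases}
\rho_0\,|\log\lambda|^{j}, & d=1,\\
\lambda^{(2/3)^j}, & d=5,\\
\lambda^{2^{-j}}, & d\geq 7,
\end{cases}
\]
and that the last formula holds for $d=6$ up to a power of $|\log\lambda|$.
See Propositions~\ref{prop:one} and \ref{prop:high}.
For $d\geq5$ the lattice is taken sufficiently spread out.
Thus the new exponents do not exist in dimension one, and the mean-field exponents are wrong in dimension five, although they are correct there for a single layer.
The dimensions $2$, $3$ and $4$ are not covered.

As in \cite{S17}, the central step bounds the response of one layer in terms of the size of its input.
The direct analogue of the square-root rule is Lemma~\ref{lem:sqrt}.
It ignores that the input comes in clusters.
To account for this, we measure the input on boxes of all sizes and obtain a second rule which can also be iterated, Lemma~\ref{lem:layer}.
The remaining tools are adapted from percolation theory: gluing of crossings, based on \cite{DTT18}; tree-graph bounds, as in \cite{AN84}; and chaining along open paths, as in \cite{HP20}.
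The change at dimension six has a known counterpart in the collisions of two independent super-Brownian motions \cite{BEP91}.

Section~\ref{sec:dp} collects the facts on directed percolation that we use.
In Section~\ref{sec:ffs}, we define the coupled systems and reduce them to chains.
Next, we estimate the response of one layer (Section~\ref{sec:layer}).
Finally, we find the densities in dimension one (Section~\ref{sec:one}) and above dimension four (Section~\ref{sec:high}).

\section{Directed percolation}\label{sec:dp}

In this section, we fix the lattices and state the published results on which the proofs rely.

For $d=1$, the \emph{sites} are the points $(x,t)\in\ZZ^2$ with $x+t$ even, and the \emph{bonds} go from $(x,t)$ to $(x\pm1,t+1)$.
For $d\geq5$, the sites are the points of $\ZZ^d\times\ZZ$, and the bonds go from $(x,t)$ to $(y,t+1)$ whenever $0<|y-x|\leq L$.
Here $|\cdot|$ is the maximum norm and $L$ is fixed and sufficiently large, depending on $d$.
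We call $t$ the \emph{time} of $(x,t)$ and denote the origin by $o$.
Paths always follow the direction of the bonds.

Each bond is open with probability $p$, independently of the others.
We write $A\to B$ if there is an open path, possibly of length zero, from a site of $A$ to a site of $B$.
Let $U_n$ be the set of sites with time at least $n$. To reach $U_\infty$ means to reach every $U_n$. Define
\[
\theta_n=\theta_n(p)=\PP(o\to U_n),\qquad \tau_t(x)=\PP(o\to(x,t)),
\]
and $p_c=\inf\{p:\theta_\infty(p)>0\}$.
We use the Harris and BK inequalities \cite{G99}, and the invariance of the lattices under time reversal.

\begin{defi}
For $p\geq p_c$ and $1\leq n\leq\infty$, the \emph{distance to criticality} is
\[\lambda=(p-p_c)+1/n.\]
\end{defi}

We write $f\lesssim g$ if $f\leq Kg$ for a constant $K$ that depends only on the lattice and on the network and couplings of Section~\ref{sec:ffs}.
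We write $f\asymp g$ if $f\lesssim g\lesssim f$.

Suppose that $d=1$.
Let $H_p(w,s)$ be the probability that an open path inside $[0,w]\times[0,s]$ joins the left side to the right side.
Let $V_p(w,s)$ be the probability that such a path joins the bottom to the top.
By \cite{DTT18}, there are $\eta>0$ and integers $a_n$ such that, for all large $n$,
\begin{equation}\label{eq:dtt}
H_{p_c}(3a_n,n)\geq\eta,\quad V_{p_c}(a_n,3n)\geq\eta,\quad a_n\leq n^{1-\eta},\quad \theta_n(p_c)\leq n^{-\eta}.
\end{equation}
Let $r_s$ be the largest $x$ such that $(y,0)\to(x,s)$ for some $y\leq0$.
The edge speed $\alpha(p)=\inf_s\EE r_s/s$ vanishes at $p_c$ and increases at least linearly \cite{D84}. In particular,
\begin{equation}\label{eq:edge}
\EE r_s\geq(p-p_c)s,\qquad p>p_c.
\end{equation}

Suppose that $d\geq5$. At $p=p_c$ we have, for every $t\geq0$,
\begin{gather}
\sum_x\tau_t(x)\asymp1,\qquad \sup_x\tau_t(x)\lesssim(1+t)^{-d/2},\label{eq:tau}\\
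\sum_x|x|^{12}\tau_t(x)\lesssim t^{6},\label{eq:mom}\\
\theta_t\asymp(1+t)^{-1}.\label{eq:surv}
\end{gather}
These estimates are proved in \cite{HS03}, \cite{SS19} and \cite{HHS07}, respectively.
Moreover, by \cite{AB87},
\begin{equation}\label{eq:ab}
\theta_\infty(p)\gtrsim p-p_c,\qquad p\geq p_c.
\end{equation}

\section{Feed-forward percolation systems}\label{sec:ffs}

We now place a percolation process at each cell of a network.

\begin{defi}
A \emph{feed-forward network (FFN)} is a finite directed graph whose vertices, called \emph{cells}, are divided into \emph{layers} $C_0,\dots,C_m$.
We require that each edge goes from some $C_{j-1}$ to $C_j$, and that each cell outside $C_0$ receives at least one edge.
\end{defi}

\begin{defi}
Let $N$ be a feed-forward network with a \emph{coupling} $\mu_e\in(0,1]$ on each edge $e$.
Give each cell its own percolation configuration with parameter $p$.
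For each edge $e$, declare each site \emph{$e$-marked} with probability $\mu_e$.
All these choices are independent.

In the \emph{feed-forward percolation system} on $N$, every site with time $0$ is active in every cell.
A site $z$ with positive time is \emph{active in the cell $c$} if one of the following holds:

\noindent(i) a bond that is open in $c$ leads to $z$ from a site that is active in $c$;

\noindent(ii) for some edge $e$ from a cell $c'$ to $c$, the site $z$ is $e$-marked and active in $c'$.

The \emph{density} $\rho_c(n,p)$ is the probability that a given site with time $n$ is active in $c$.
It is non-increasing in $n$, and its limit $\rho_c(\infty,p)$ is the \emph{stationary density}.
\end{defi}

A \emph{chain} is a feed-forward network with one cell in each layer, one edge between consecutive layers and a common coupling $\mu$.
We name its cells $0,\dots,m$, and we call \emph{$i$-marks} the marks of the edge from $i-1$ to $i$.

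It is convenient to follow the history of an active site backwards.
For a chain, we write $A\Rightarrow_j B$ if some path from $A$ to $B$ can be traveled under these rules.
The traveler starts in the layer $j$, uses only bonds that are open in the current layer, and may descend from the layer $i$ to the layer $i-1$ at any $i$-marked site.
The journey may end in any layer.
Reversing time, we obtain
\begin{equation}\label{eq:dual}
\rho_j(n,p)=\PP(o\Rightarrow_jU_n),\qquad \rho_0(n,p)=\theta_n(p).
\end{equation}

The next lemma shows that, up to constants, it is enough to study chains.

\begin{lem}\label{lem:chain}
Let $N$ be a feed-forward network, $c\in C_j$ and $\mu=\min_e\mu_e$.
Denote by $\rho_j^{\mu}$ and $\rho_j^1$ the densities in the chains with couplings $\mu$ and $1$.
Then $\rho_j^{\mu}\leq\rho_c\lesssim\rho_j^1$.
\end{lem}

\begin{proof}
Let $c\in C_j$.
The history of a site that is active in $c$ follows a directed path of $N$ ending at $c$, and this path can be prolonged backwards to $C_0$.
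So a site is active in $c$ if and only if it is active for the system restricted to some directed path from $C_0$ to $c$.
There is at least one such path and there are finitely many.
Each has $j$ edges, and the density is monotone in the couplings.
\end{proof}

We also need to compare $p$ with $p_c$ over short times.

\begin{lem}\label{lem:compare}
Consider a chain, $p\geq p_c$ and $t<\infty$.
The values of $\rho_j(t,\cdot)$ and $\tau_t(x)$ at $p$ are at most $(p/p_c)^t$ times their values at $p_c$.
In particular, if $0<\lambda\leq1$ and $M=\lfloor1/\lambda\rfloor$, then
\[\rho_j(n,p)\lesssim\rho_j(M,p_c).\]
\end{lem}

\begin{proof}
Keep each open bond with probability $p_c/p$. This produces the system with parameter $p_c$.
Each of the events in question is realized by a path with $t$ bonds, and a chosen such path is kept with probability $(p_c/p)^t$.
For the last statement, note that $M\leq n$ and $(p-p_c)M\leq1$.
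\end{proof}

\section{The response of one layer}\label{sec:layer}

In this section, we fix a chain and a value of $p$, and we bound the density in a layer in terms of the previous layer.
The first bound counts the sites at which the layer can be left.

\begin{lem}\label{lem:sqrt}
If $j\geq1$ and $1\leq R\leq n<\infty$, then
\[\rho_j(n,p)\leq\theta_R+\Bigl(\sum_{t<R}\sum_x\tau_t(x)\Bigr)\rho_{j-1}(n-R,p).\]
\end{lem}

\begin{proof}
Suppose that $o\Rightarrow_jU_n$ and that $o$ does not reach $U_R$ in the layer $j$.
Then there is a site $z$ with time less than $R$ such that $o\to z$ in the layer $j$ and $z\Rightarrow_{j-1}U_n$.
These two events are independent, and we sum over $z$.
\end{proof}

Under \eqref{eq:tau} and \eqref{eq:surv}, the bound reads $\rho_j\lesssim R^{-1}+R\rho_{j-1}$.
Balancing the two terms gives the square root of \eqref{eq:mf}.
This is wasteful when the suitable sites $z$ come in large groups, and then we count boxes instead.

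Fix a power of two $s_*\geq2$. A \emph{scale} is a power of two $s\geq s_*$.
Suppose that each scale has a \emph{width} $w_s$, which is a positive even integer.
Let $B_s$ be the set of sites in $[-w_s,w_s]^d\times[0,s]$.
The \emph{$s$-boxes} are the sets $B_s+(w_sy,is)$, where $y\in\ZZ^d$ and $i\geq0$ is an integer.

\begin{defi}\label{def:cap}
We say that the positive numbers $\kappa_s$ are \emph{capacities} for the boxes if the following conditions hold, uniformly in the scale $s$ and the integer $k\geq0$.
\begin{itemize}
\item[B.1] $\PP\bigl(o\to\{|x|\geq kw_s,\ s\leq t\leq10s\}\bigr)\lesssim\theta_s(1+k)^{-d-1}$.
\item[B.2] $\PP\bigl(B_s\to\{|x|\geq kw_s,\ t\leq4s\}\bigr)\lesssim\kappa_s\theta_s(1+k)^{-d-1}$.
\item[B.3] There are weights $\nu_s(z)\geq0$ on the sites with time in $[-2s,2s]$ such that $\sum_z\nu_s(z)\lesssim\kappa_s$ and
\[\PP(B_s\to T)\leq\sum_z\nu_s(z)\,\PP(z\to T)\qquad\text{for every }T\subseteq U_{2s}.\]
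\end{itemize}
In this case, we define $g_{-1}=0$ and
\[g_j(n)=\sup_s\ \kappa_s^{-1}\,\PP(B_s\Rightarrow_jU_n).\]
\end{defi}

Since $o\in B_{s_*}$, we have $\rho_j(n,p)\leq\kappa_{s_*}g_j(n)$.

\begin{lem}\label{lem:layer}
Let $\kappa_s$ be capacities, $j\geq0$, $R$ a scale and $4R\leq n<\infty$. Then
\[g_j(n)\lesssim\theta_R+\Bigl(\sum_{r\leq R}\kappa_r\theta_r\Bigr)g_{j-1}(n-4R),\]
where the sum runs over scales.
\end{lem}

\begin{proof}
Let $s$ be a scale.
Condition B.2 with $k=0$ gives $1\lesssim\kappa_s\theta_s$.
So, if $s\geq R$, then $\PP(B_s\Rightarrow_jU_n)\leq1\lesssim\kappa_s\theta_R$.

Suppose that $s<R$.
We cover the sites with time in $[0,4R]$ by the $s$-boxes contained in $\{0\leq t\leq4s\}$ and, for each scale $s\leq r<R$, the $r$-boxes contained in $\{4r\leq t\leq8r\}$.
Denote by $\mathcal Q_r$ the set of boxes of scale $r$ in this cover. We claim that
\begin{equation}\label{eq:count}
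\sum_{Q\in\mathcal Q_r}\PP(B_s\to Q)\lesssim\kappa_s\theta_r.
\end{equation}
For the boxes in $\{0\leq t\leq4s\}$, this follows from B.2, because $\sum_{y\in\ZZ^d}(1+|y|)^{-d-1}$ is finite.
The remaining boxes of $\mathcal Q_r$ are contained in $U_{2s}$.
Seen from a site $z$ with time in $[-2s,2s]$, their times lie in $[2r,10r]$.
By B.1, the sum of $\PP(z\to Q)$ over these boxes is $\lesssim\theta_r$, uniformly in $z$.
Now B.3 gives \eqref{eq:count}.

By B.3, the probability that $B_s\to U_{4R}$ in the layer $j$ is $\lesssim\kappa_s\theta_R$.
If this event fails and $B_s\Rightarrow_jU_n$, then $j\geq1$ and the traveler leaves the layer $j$ before time $4R$.
Hence there are $r$ and $Q\in\mathcal Q_r$ such that $B_s\to Q$ in the layer $j$ and $Q\Rightarrow_{j-1}U_n$.
These two events are independent, and the second has probability at most $\kappa_rg_{j-1}(n-4R)$.
We sum over $Q$ and $r$ using \eqref{eq:count}, and divide by $\kappa_s$.
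\end{proof}

\section{Densities on FFNs in dimension one}\label{sec:one}

Throughout this section $d=1$, and all estimates are uniform in $p\geq p_c$.
We use planarity in the following form: if two paths exchange their left-to-right order during a common time interval, then they share a site.

\subsection{Crossings and capacities}

First, we put \eqref{eq:dtt} in the shape that we need.

\begin{lem}\label{lem:rsw}
There are $0<\delta\leq1/2$ and $s_*$ such that, for every scale $s$, some positive even integer $w\leq s^{1-\eta}$ satisfies
\[H_{p_c}(6w,s)\geq\delta,\qquad V_{p_c}(2w,4s)\geq\delta.\]
\end{lem}

\begin{proof}
Let $s$ be large, $n=s-9$ and $w$ the even integer with $a_n\leq2w\leq a_n+3$.
Note that $a_n\to\infty$, since $V_{p_c}(a_n,3n)\geq\eta$. So $w\leq a_n\leq s^{1-\eta}$.
Prolonging a horizontal crossing by nine steps to the right, we get $H_{p_c}(6w,s)\geq p_c^9\eta$.

In the column $[0,2w]$, ask for vertical crossings during $[0,3n]$ and during $[2n,5n]$, and for horizontal crossings in both directions during $[2n,3n]$.
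By \eqref{eq:dtt} and the Harris inequality, all four exist with probability at least $\eta^4$.
Either the two vertical crossings meet, or one of the horizontal crossings leads from the first to the second.
As $5n\geq4s$, we obtain $V_{p_c}(2w,4s)\geq\eta^4$.
\end{proof}

For $p\geq p_c$ and a scale $s$, let $w_s$ be the largest even integer with $H_p(6w_s,s)\geq\delta$.
It is at least the integer given by Lemma~\ref{lem:rsw}. Therefore
\begin{equation}\label{eq:width}
H_p(6w_s,s)\geq\delta,\qquad V_p(2w_s,4s)\geq\delta,\qquad H_p(12w_s,s)\leq1/2.
\end{equation}
Let $B'_s=B_s+(0,2s)$.

\begin{lem}\label{lem:ladder}
Let $s$ be a scale, $T\subseteq U_{4s}$ and $\gamma$ a fixed path, not necessarily open, from $o$ to time $s$. Then

\noindent(i) $\PP(\gamma\to U_{4s})\gtrsim1$ and $\PP(\gamma\to T)\gtrsim\PP(B'_s\to T)$;

\noindent(ii) $\theta_{4s}\gtrsim\theta_s$ and $\PP(o\to T)\gtrsim\theta_s\,\PP(B'_s\to T)$.
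\end{lem}

\begin{proof}
Let $w=w_s$.
Denote by $G$ the event that $[-3w,-w]\times[0,4s]$ and $[w,3w]\times[0,4s]$ have open vertical crossings, and that $[-3w,3w]\times[is,(i+1)s]$ has open horizontal crossings in both directions for $i=0,1,3$.
By \eqref{eq:width} and the Harris inequality, $\PP(G)\geq\delta^8$.

Suppose that $G$ occurs, and call \emph{rails} two such vertical crossings.
Each horizontal crossing contains a \emph{rung}, that is, an open path from one rail to the other.
A path that stays between the rails during $[is,(i+1)s]$ meets the rungs of that interval.

The path $\gamma$ starts between the rails, so it meets a rail or a rung of $[0,s]$.
In both cases it is connected to a rail by time $s$.
Through the rungs of $[s,2s]$, it is connected to both rails by time $2s$.
Hence it is connected to all later sites of the rails, and to all sites of the rungs of $[3s,4s]$.
In particular, $\gamma\to U_{4s}$.
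An open path from $B'_s$ to $T$ starts between the rails at a time in $[2s,3s]$, so it contains one of those sites.
Thus $G$ and $B'_s\to T$ together imply $\gamma\to T$.

The Harris inequality now gives (i).
The implications above hold for all $\gamma$ simultaneously.
Intersecting also with the increasing event $o\to U_s$, we obtain (ii).
\end{proof}

Since $\theta_t\geq p_c^t$ and $\theta_t$ is non-increasing, it follows that
\begin{equation}\label{eq:double}
\theta_{2t}\gtrsim\theta_t,\qquad t\geq0.
\end{equation}

\begin{lem}\label{lem:capone}
The numbers $\kappa_s=1/\theta_s$ are capacities.
\end{lem}

\begin{proof}
Let $w=w_s$ and $k\geq1$.
A left-to-right crossing of $[0,kw]\times[0,10s]$ advances by at least $kw/10$ during one of the ten intervals $[is,(i+1)s]$.
In that interval it crosses at least $k/120-2$ consecutive columns $[12lw,12(l+1)w]$.
Different columns have no bond in common. By \eqref{eq:width},
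\begin{equation}\label{eq:exp}
H_p(kw,10s)\leq10k\,2^{2-k/120}.
\end{equation}
For $k\geq2$, the event in B.2 requires an outward crossing of $[w,kw]\times[0,10s]$ or of its mirror image.
As $\kappa_s\theta_s=1$, this proves B.2.

The probability in B.1 is at most $\theta_s$, so we may assume that $k\geq4$.
Let $E$ be the event that an open path from $o$, inside $\{|x|\leq3w\}$, reaches time $s$ or reaches $|x|=3w$.
Together with the two rails of Lemma~\ref{lem:ladder}, it implies $o\to U_s$.
So $\PP(E)\leq\delta^{-2}\theta_s$.
The event in B.1 implies $E$ and an outward crossing of $[3w,kw]\times[0,10s]$ or of its mirror image.
These crossings are independent of $E$, and B.1 follows from \eqref{eq:exp}.

Finally, by Lemma~\ref{lem:ladder}(ii), condition B.3 holds with a single weight of order $1/\theta_s$ at the site $(0,-2s)$.
\end{proof}

The next lemma says that a path of duration $s$ survives more easily than a single site, by a factor $1/\theta_s$.

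\begin{lem}\label{lem:path}
Let $0\leq s<\infty$, $s\leq t\leq\infty$ and $\gamma$ a fixed path from $o$ to time $s$. Then
\[\PP(\gamma\to U_t)\gtrsim\theta_t/\theta_s.\]
\end{lem}

\begin{proof}
It is enough to treat $t<\infty$.
If $s<s_*$, we use that $o\in\gamma$ and $\theta_s\geq p_c^{s_*}$.
Otherwise, by \eqref{eq:double}, we may shorten $\gamma$ and assume that $s$ is a scale.
For $t\leq4s$, the result is contained in Lemma~\ref{lem:ladder}(i).

Suppose that $t>4s$.
For $y\in\ZZ$, let $I_y$ be the bottom side of $B'_s+(yw_s,0)$.
These sets cover the sites with time $2s$.
The bonds before and after that time are independent, so B.1 gives
\[\theta_t\leq\sum_y\PP(o\to I_y)\,\PP(I_y\to U_t)\lesssim\theta_s\,\PP(B'_s\to U_t).\]
We conclude by Lemma~\ref{lem:ladder}(i).
\end{proof}

To handle the stationary density, we show that $\theta_t$ is close to its limit after a polynomial time.

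\begin{lem}\label{lem:relax}
If $\varepsilon=p-p_c>0$ is small enough and $t\geq2\varepsilon^{-4/\eta}$, then $\theta_t\leq2\theta_\infty$.
\end{lem}

\begin{proof}
Let $s$ be a scale, $w$ the integer given by Lemma~\ref{lem:rsw}, $k=\lceil s^{\eta/2}\rceil$ and $W=kw$.
Using two rails and one rung as in Lemma~\ref{lem:ladder}, we have
\[\theta_{2s}\geq V_p(2W,2s)^2\,H_p(6W,s)\,\theta_s.\]
A column of width $2W$ consists of $k$ columns of width $2w$. So $1-V_p(2W,2s)\leq(1-\delta)^k$.

Put $h=H_p(6W,s)$.
If $r_s\geq6Wi$, then $i$ consecutive columns of width $6W$ are crossed, which has probability $h^i$.
If $h<1$, then \eqref{eq:edge} gives $\varepsilon s\leq\EE r_s\leq6W/(1-h)$.
In any case, $1-h\lesssim s^{-\eta/2}/\varepsilon$.

Hence $1-\theta_{2s}/\theta_s\lesssim s^{-\eta/2}/\varepsilon$.
The sum of these bounds over the scales $s\geq\varepsilon^{-4/\eta}$ is $\lesssim\varepsilon$.
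So $\theta_\infty\geq\theta_s/2$ for the first such scale, and this scale is at most $t$.
\end{proof}

\subsection{Logarithmic amplification}

Now, we obtain the density of every cell.

\begin{prop}\label{prop:one}
Let $d=1$, $N$ a feed-forward network with layers $C_0,\dots,C_m$ and $c\in C_j$.
For all $p\geq p_c$ and $n\leq\infty$ such that $\lambda>0$ is small enough,
\[\rho_c(n,p)\asymp\theta_n(p)\,|\log\lambda|^j.\]
\end{prop}

\begin{proof}
Let $c\in C_j$. By Lemma~\ref{lem:chain}, we assume that $N$ is a chain.

We start with the upper bound.
By Lemmas~\ref{lem:layer} and \ref{lem:capone},
\[g_i(t)\lesssim\theta_R+(\log R)\,g_{i-1}(t-4R),\qquad 4R\leq t<\infty.\]
Applying this $j+1$ times with the same scale $R$, and using $\kappa_{s_*}\leq p_c^{-s_*}$, we obtain
\[\rho_j(t,p)\lesssim\theta_R(\log R)^j,\qquad t\geq4(j+1)R.\]
Take $t=\min\{n,\lceil2(p-p_c)^{-4/\eta}\rceil\}$, which means $t=n$ if $p=p_c$.
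Then $t$ is finite and large, and $\log t\lesssim|\log\lambda|$.
Let $R$ be the largest scale with $4(j+1)R\leq t$.
By \eqref{eq:double} and Lemma~\ref{lem:relax}, $\theta_R\lesssim\theta_t\leq2\theta_n$.
As $\rho_j(n,p)\leq\rho_j(t,p)$, the upper bound follows.

For the lower bound, define on $(0,1]$
\[\varphi_i(x)=x\sum_{l=0}^i\frac{|\log x|^l}{l!},\qquad\text{so that}\qquad\varphi_i'(x)=\frac{|\log x|^i}{i!}.\]
We prove by induction on $i$ that, for every fixed path $\gamma$ from $o$ to a finite time $s\leq n$,
\begin{equation}\label{eq:ind}
\PP(\gamma\Rightarrow_iU_n)\gtrsim\varphi_i(\theta_n/\theta_s).
\end{equation}
The case $i=0$ is Lemma~\ref{lem:path}.

Let $i\geq1$.
Let $\sigma$ be the supremum of the times $t\leq n$ such that $\gamma\to U_t$ in the layer $i$.
Put $X=\theta_n/\theta_\sigma$ and $x_0=\theta_n/\theta_s$, so that $x_0\leq X\leq1$.
We condition on the bonds of the layer $i$.
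If $\sigma=n$, then $\gamma\Rightarrow_iU_n$ and $\varphi_{i-1}(X)=1$.
Otherwise, an initial piece of $\gamma$ followed by an open path forms a path $\gamma'$ from $o$ to time $\sigma$.
All its sites are reached from $\gamma$ in the layer $i$.
By the induction hypothesis, with conditional probability $\gtrsim\varphi_{i-1}(X)$ some site $z$ of $\gamma'$ satisfies $z\Rightarrow_{i-1}U_n$.
The $i$-marks have not been examined, so the first such site is $i$-marked with probability $\mu$.
Therefore
\[\PP(\gamma\Rightarrow_iU_n)\gtrsim\EE\,\varphi_{i-1}(X)=\int_0^1\varphi'_{i-1}(x)\,\PP(X\geq x)\,dx.\]

For $x_0<x<1$, let $t$ be the first time with $\theta_t\leq\theta_n/x$.
Then $t$ is finite, $s<t\leq n$ and $\theta_t\geq p\,\theta_{t-1}\geq p_c\theta_n/x$.
By Lemma~\ref{lem:path},
\[\PP(X\geq x)\geq\PP(\sigma\geq t)\gtrsim\theta_t/\theta_s\gtrsim x_0/x.\]
Since $\int_0^1\varphi'_{i-1}(x)\min\{1,x_0/x\}\,dx=\varphi_i(x_0)$, this proves \eqref{eq:ind}.

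Taking $\gamma=\{o\}$, we get $\rho_j(n,p)\gtrsim\theta_n|\log\theta_n|^j$.
By \eqref{eq:dtt} and Lemma~\ref{lem:compare}, $\theta_n(p)\lesssim\lambda^\eta$.
So $|\log\theta_n|\gtrsim|\log\lambda|$ for small $\lambda$.
\end{proof}

\begin{obs}
A logarithm is easily mistaken for a change of exponent.
On doubly logarithmic axes, the function $n^{-a}\log n$ has slope $-a+1/\log n$, and $1/\log n$ is still about $0.09$ at $n=10^5$.
This is more than half of the numerical value $a\approx0.16$ for one layer \cite{H00}.
It offers an explanation for the smaller exponents seen in simulations.
\end{obs}

\section{Densities on FFNs above dimension four}\label{sec:high}

In this section $d\geq5$.
We first compute capacities in dimension five, where Lemma~\ref{lem:sqrt} is not sharp.
Then we prove a lower bound in all dimensions $d\geq5$ and compare it with the upper bounds.

\subsection{Capacities in dimension five}

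\begin{lem}\label{lem:tail}
Let $p=p_c$, $r\geq1$ a power of two and $u\geq0$. Then
\[\PP\bigl(o\to\{|x|\geq u\sqrt r,\ r\leq t\leq10r\}\bigr)\lesssim r^{-1}(1+u)^{-12}.\]
\end{lem}

\begin{proof}
By \eqref{eq:surv}, we may assume that $u>2L$.
Consider an open path from $o$ to a site $(x,t)$ in the given set.
For $\ell=1,2,4,\dots,r$, let $t_\ell=\ell(\lfloor t/\ell\rfloor-1)$, and put $t_{2r}=0$.
The intervals $[t_{2\ell},t_\ell]$ divide $[0,t-1]$.
The interval with index $\ell$ has endpoints that are multiples of $\ell$ and length at most $9\ell$.
After it, the path continues for at least $\ell$ steps.

The last step has size at most $L\leq u\sqrt r/2$, and $\sum_\ell(\ell/r)^{1/4}<7$.
So, for some $\ell$, the displacement during $[t_{2\ell},t_\ell]$ is at least
\[D_\ell=u\sqrt r\,(\ell/r)^{1/4}/14.\]
For each $\ell$ there are $\lesssim r/\ell$ possible intervals $[a,b]$.
Disjoint time intervals use independent bonds.
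By \eqref{eq:tau}, \eqref{eq:mom} and \eqref{eq:surv}, each possible interval contributes at most
\[\Bigl(\sum_x\tau_a(x)\Bigr)\Bigl(\sum_{|y|\geq D_\ell}\tau_{b-a}(y)\Bigr)\theta_\ell\lesssim\frac{\ell^{6}}{D_\ell^{12}}\,\frac1\ell\lesssim\frac{u^{-12}}{\ell}\Bigl(\frac\ell r\Bigr)^3.\]
The total is $\lesssim r^{-1}u^{-12}\sum_\ell\ell/r\lesssim r^{-1}u^{-12}$.
\end{proof}

\begin{lem}\label{lem:capfive}
Let $d=5$, $p=p_c$, $s_*=2$ and $w_s=2\lceil2L\sqrt s\,\rceil$.
Then the numbers $\kappa_s=s^{3/2}$ are capacities.
\end{lem}

\begin{proof}
Condition B.1 follows from Lemma~\ref{lem:tail} and \eqref{eq:surv}.

For B.3, take $\nu_s(z)=\PP(B_s\to z)$ if $z$ has time $2s$, and $\nu_s(z)=0$ otherwise.
Splitting a path at time $2s$ gives the required inequality.
Reversing time, we see that
\[\nu_s(x,2s)\leq\PP\bigl(o\to\{(y,t):|y|\geq|x|-w_s,\ s\leq t\leq2s\}\bigr).\]
By B.1, the total weight is $\lesssim w_s^5\theta_s\lesssim s^{3/2}$.

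It remains to check B.2. Since $\kappa_s\theta_s\asymp s^{1/2}$, we may assume that $k\geq2$.
Consider a path realizing the event, stopped when it first reaches $|x|\geq kw_s$.
It stays in $\{|x|\leq(k+1)w_s\}$, and its displacement is at least $kw_s/2\geq4L$.
So its duration lies in $[4\ell,8\ell)$ for some power of two $1\leq\ell\leq s$.
Choose a site $z$ on the path whose time is a multiple of $\ell$ and differs by at least $\ell$ from the times of both ends.
One of the ends is at spatial distance at least $k\sqrt s$ from $z$.

For each $\ell$ there are $\lesssim(k\sqrt s)^5s/\ell$ possible sites $z$.
The past and the future of $z$ are independent.
We apply Lemma~\ref{lem:tail}, with $r=\ell$ and $u=k\sqrt{s/\ell}$, on the side of the distant end, and \eqref{eq:surv} on the other side.
The probability in B.2 is then
\[\lesssim\sum_{\ell\leq s}(k\sqrt s)^5\,\frac s\ell\,\frac{k^{-12}}{\ell^2}\Bigl(\frac\ell s\Bigr)^6=k^{-7}s^{1/2}\sum_{\ell\leq s}\Bigl(\frac\ell s\Bigr)^3\lesssim k^{-7}s^{1/2}.\qedhere\]
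\end{proof}

\subsection{Polynomial amplification}

For the lower bound, we prescribe the time $s_i$ spent in each layer $i$. Define
\[b(s)=\begin{cases}s^{1/2},&d=5,\\ \log(2s),&d=6,\\ 1,&d\geq7.\end{cases}\]
Apart from a bound on the total time, the next lemma asks for one relation between each layer and the previous one.

\begin{lem}\label{lem:second}
Consider a chain and $j\geq1$. Let $\lambda>0$ be small enough and $s_0=M=\lfloor1/\lambda\rfloor$.
Suppose that $s_1,\dots,s_j$ are positive integers such that $s_1+\dots+s_j\leq M/8$ and
\begin{equation}\label{eq:balance}
s_{i-1}\,b(s_i)\lesssim s_i^2,\qquad1\leq i\leq j.
\end{equation}
Then $\rho_j(n,p)\gtrsim1/s_j$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:compare} and monotonicity in $p$, the estimates \eqref{eq:tau} hold at $p$ for $t\leq M$.
Using also \eqref{eq:surv} and \eqref{eq:ab}, we have
\begin{equation}\label{eq:first}
\theta_t(p)\asymp\lambda,\qquad M/5\leq t\leq n.
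\end{equation}
All sums below are over sites with time in $[0,M]$. Write $\tau(u,v)=\PP(u\to v)$ and
\[I(u,u')=\sum_z\tau(u,z)\tau(u',z).\]

Let $Z$ be the number of sequences of sites $z_{j+1}=o,z_j,\dots,z_1$ with the following properties.
For $1\leq i\leq j$, the time from $z_{i+1}$ to $z_i$ lies in $[s_i,2s_i)$, we have $z_{i+1}\to z_i$ in the layer $i$, and $z_i$ is $i$-marked.
Moreover, $z_1\to U_n$ in the layer $0$.
All these sites have time at most $M/4$.
If $Z>0$, then $o\Rightarrow_jU_n$.
By \eqref{eq:tau} and \eqref{eq:first},
\begin{equation}\label{eq:EZ}
\EE Z\gtrsim\lambda\,s_1\cdots s_j.
\end{equation}

Next, we bound $\EE Z^2$, ignoring the marks.
Two paths in the same layer either have no common site, or have a first common site $z$ and a last one $z'$.
By the BK inequality, $\PP(u\to v,\ u'\to v')$ is at most
\begin{align*}
K(u,u';v,v')={}&\tau(u,v)\tau(u',v')\\
&+\sum_{z,z'}\tau(u,z)\tau(u',z)\tau(z,z')\tau(z',v)\tau(z',v').
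\end{align*}
In the layer $0$, let $u$ and $u'$ have times at most $M/4$, and distinguish whether or not the two paths meet by time $M/2$.
The BK inequality and \eqref{eq:first} give
\begin{equation}\label{eq:last}
\PP(u\to U_n,\ u'\to U_n)\lesssim\lambda^2+\lambda I(u,u')\lesssim\lambda^2\bigl(1+s_0I(u,u')\bigr).
\end{equation}

Given $u$ and $u'$, denote by $\sum^s$ the sum over $v$ and $v'$ such that the times from $u$ to $v$ and from $u'$ to $v'$ lie in $[0,2s)$.
We claim that, uniformly in $u$ and $u'$,
\begin{equation}\label{eq:square}
{\sum}^s\tau(u,v)\tau(u',v')\lesssim s^2,\qquad{\sum}^s\tau(u,v)\tau(u',v')I(v,v')\lesssim b(s).
\end{equation}
The first estimate is immediate from \eqref{eq:tau}.
For the second, write $I(v,v')$ as a sum over $z$.
Fix the times $a$ from $u$ to $v$, $a'$ from $u'$ to $v'$ and $e$ from $v$ to $z$.
They determine the time $e'$ from $v'$ to $z$.
The sum over the spatial positions is a value of the convolution $\tau_a*\tau_e*\tau_{e'}*\tau_{a'}$.
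We bound one factor by its supremum and the others by their sums.
By \eqref{eq:tau}, this value is $\lesssim(1+\max\{a,a',e\})^{-d/2}$.
Its sum over $e$ is $\lesssim(1+\max\{a,a'\})^{1-d/2}$.
Summing over $a,a'<2s$, we get $\lesssim\sum_{l=1}^{2s}l^{2-d/2}\lesssim b(s)$, as claimed.

It follows from \eqref{eq:balance} and \eqref{eq:square} that
\[{\sum}^{s_i}\tau(u,v)\tau(u',v')\bigl(1+s_{i-1}I(v,v')\bigr)\lesssim s_i^2.\]
We use this for the first term of $K$ and, with $(z',z')$ in place of $(u,u')$, for the second term.
In the second term, the time from $z$ to $z'$ is less than $2s_i$.
So the sum over $z'$ gives a factor $\lesssim s_i$, and the sum over $z$ gives at most $I(u,u')$. Thus
\begin{equation}\label{eq:step}
{\sum}^{s_i}K(u,u';v,v')\bigl(1+s_{i-1}I(v,v')\bigr)\lesssim s_i^2\bigl(1+s_iI(u,u')\bigr).
\end{equation}

The layers are independent.
Starting from \eqref{eq:last} and applying \eqref{eq:step} for $i=1,\dots,j$, we obtain
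\[\EE Z^2\lesssim\lambda^2(s_1\cdots s_j)^2\bigl(1+s_jI(o,o)\bigr).\]
By \eqref{eq:tau}, $I(o,o)\lesssim1$.
Together with \eqref{eq:EZ}, this gives
\[\PP(Z>0)\geq(\EE Z)^2/\EE Z^2\gtrsim1/s_j.\qedhere\]
\end{proof}

\begin{prop}\label{prop:high}
Let $d\geq5$, $L$ sufficiently large, $N$ a feed-forward network with layers $C_0,\dots,C_m$ and $c\in C_j$.
The following holds for all $p\geq p_c$ and $n\leq\infty$ such that $\lambda>0$ is small enough.

\noindent(i) If $d=5$, then $\rho_c(n,p)\asymp\lambda^{(2/3)^j}$.

\noindent(ii) If $d=6$, then $\lambda^{2^{-j}}|\log\lambda|^{-(1-2^{-j})}\lesssim\rho_c(n,p)\lesssim\lambda^{2^{-j}}$.

\noindent(iii) If $d\geq7$, then $\rho_c(n,p)\asymp\lambda^{2^{-j}}$.
\end{prop}

\begin{proof}
Let $c\in C_j$. By Lemma~\ref{lem:chain}, we assume that $N$ is a chain.
The case $j=0$ is \eqref{eq:first}, so let $j\geq1$.

For the lower bounds, we apply Lemma~\ref{lem:second} with $s_i$ equal to
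\[\bigl\lceil M^{(2/3)^i}\bigr\rceil,\qquad\bigl\lceil M^{2^{-i}}(\log M)^{1-2^{-i}}\bigr\rceil,\qquad\bigl\lceil M^{2^{-i}}\bigr\rceil\]
in the cases (i), (ii) and (iii), respectively.
Each choice satisfies \eqref{eq:balance}, and $s_1+\dots+s_j\leq M/8$ for large $M$.

For the upper bounds, Lemma~\ref{lem:compare} allows us to assume that $p=p_c$ and $\lambda=1/n$.
If $d\geq6$, then Lemma~\ref{lem:sqrt}, \eqref{eq:tau} and \eqref{eq:surv} give
\[\rho_j(n,p_c)\lesssim R^{-1}+R\,\rho_{j-1}(n-R,p_c).\]
Take $R=\lceil n^{2^{-j}}\rceil$, which is at most $n/2$ for large $n$.
By induction on $j$, we have $\rho_{j-1}(n-R,p_c)\lesssim R^{-2}$, and so $\rho_j(n,p_c)\lesssim n^{-2^{-j}}$.

If $d=5$, then Lemmas~\ref{lem:layer} and \ref{lem:capfive} give
\[g_j(n)\lesssim R^{-1}+R^{1/2}g_{j-1}(n-4R).\]
A scale $R\asymp n$ yields $g_0(n)\lesssim1/n$.
For $j\geq1$, take a scale $R\asymp n^{(2/3)^j}$, so that $4R\leq n/2$ for large $n$.
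By induction on $j$, we have $g_{j-1}(n-4R)\lesssim R^{-3/2}$.
Hence $\rho_j(n,p_c)\lesssim g_j(n)\lesssim n^{-(2/3)^j}$.
\end{proof}

Since $\theta_n(p)\lesssim\lambda^\eta$ for $d=1$, Propositions~\ref{prop:one} and \ref{prop:high} determine the exponent of each layer relative to the first one.
This does not require the first layer to have an exponent, which is not known for $d=1$.

\begin{coro}
Let $N$ be a feed-forward network and $c\in C_j$. On the lattices of Section~\ref{sec:dp},
\[\lim_{\lambda\to0}\frac{\log\rho_c(n,p)}{\log\theta_n(p)}=\begin{cases}1,&d=1,\\(2/3)^j,&d=5,\\2^{-j},&d\geq6.\end{cases}\]
\end{coro}

\begin{obs}
We have not determined the power of the logarithm for $d=6$.
We prove nothing for $d=2,3,4$, where the estimates that we need for a single layer are not available.
\end{obs}

The last example illustrates the results and shows that the independence of the cells cannot simply be dropped.

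\begin{exe}
Let $N$ have layers $\{1\}$, $\{2,3\}$ and $\{4\}$, with all possible edges between consecutive layers.
The rate equations give a stationary density of order $(p-p_c)^{1/4}$ at the cell $4$.
The true order is $(p-p_c)^{1/4}$ for $d\geq7$, it is $(p-p_c)^{4/9}$ for $d=5$, and it is $\theta_\infty(p)\log^2(p-p_c)$ for $d=1$.

If the four cells share one bond configuration, then they have the same active sites at all times.
In that case every density equals $\theta_n(p)$, and there is no amplification in any dimension.
\end{exe}

\end{document}
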